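\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\one}{\mathbf{1}}

\title[Entropy off the critical line]{Continued fractions with $SL(2,\mathbb{Z})$-branches: entropy off the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carminati, Isola and Tiozzo proved that the metric entropy of $(a,b)$-continued fractions is unimodal along the critical line $b-a=1$. We study it on the whole region $a<0<b$, $-ab\le 1$, which contains all non-degenerate Katok--Ugarcovici parameters as well as Nakada's $\alpha$-continued fractions.

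We prove that, for fixed $a$, the entropy is unimodal in $b$ if and only if $|a|\ge (3-\sqrt5)/2$, and we give the turning points. The monotonicity already holds for the length of the expansion of each single rational number. We also show that the entropy is maximal precisely on a square, and that its optimal modulus of continuity is $\varepsilon\log(1/\varepsilon)$.

Finally, we obtain the continuity, the monotonicity and the exact range of the topological entropy of the slow Katok--Ugarcovici maps.
\end{abstract}

\maketitle

\section{Introduction}

A real number can be expanded in many ways by means of the generators ${\bf S}y:=-1/y$ and ${\bf T}y:=y+1$ of the modular group. Katok and Ugarcovici \cite{KU1,KU2} studied a family of such expansions which depends on two thresholds $a$ and $b$. We shall let the thresholds range in
$$\DD:=\{(a,b)\ :\ a<0<b,\ -ab\le 1\}.$$
The generalized integer part and the associated Gauss-like map are
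$$
\lfloor y\rceil:=\begin{cases}\lfloor y-a\rfloor & \text{if } y<a\\ 0&\text{if } a\le y<b\\ \lfloor y-b\rfloor+1&\text{if } y\ge b,\end{cases}
\qquad K_{a,b}(y):=-\frac1y-\Big\lfloor -\frac1y\Big\rceil ,
$$
with $K_{a,b}(0):=0$. The map $K_{a,b}$ acts on the interval $[\min(a,b-1),\max(b,a+1))$. It has a unique absolutely continuous invariant probability measure (Proposition \ref{P:natext}), whose entropy we denote by $h(a,b)$. The change of sign $y\mapsto -y$ gives the symmetry
\begin{equation}\label{eq:sym}
h(a,b)=h(-b,-a).
\end{equation}

Three families have been studied within this picture. The parameter space of \cite{KU1} is
$$\PP:=\{(a,b)\ :\ a\le 0\le b,\ b-a\ge1,\ -ab\le1\},$$
which lies in $\DD$ except for the two degenerate rays $ab=0$. On its \emph{critical line} $b-a=1$ one finds the maps $K_\alpha=K_{\alpha-1,\alpha}$ of Carminati, Isola and Tiozzo \cite{CIT}. Finally, $h(-\alpha,\alpha)$ is the entropy of Nakada's map $T_\alpha$ \cite{N1} for every $\alpha\in(0,1]$ (Corollary \ref{C:nakada}); this line leaves $\PP$ when $\alpha<1/2$.

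Let $g:=\frac{\sqrt5-1}{2}$ and $G:=1/g=1+g$. The main theorem of \cite{CIT} says that the entropy of $K_\alpha$ increases strictly up to $\alpha=g^2$, is constant on $[g^2,g]$, and decreases strictly afterwards. In contrast, Nakada and Natsui \cite{NN} showed that the entropy of $T_\alpha$ is not monotone near $0$. Off these two lines, explicit formulas for $h$ are known on some subregions of $\PP$ \cite{KU1,KU2}.

Our main theorem covers every value of $a$, and locates the point at which monotonicity breaks down. Set
$$b_-(a):=\frac1{2+\max(|a|,g)},\qquad b_+(a):=\frac1{1+\max(|a|,g)}.$$

\begin{theorem}\label{T:main}
Fix $a<0$ and consider the function $b\mapsto h(a,b)$ on $(0,1/|a|]$.
\begin{enumerate}
\item If $|a|\ge g^2$, it is strictly increasing on $(0,b_-]$, constant on $[b_-,b_+]$ and strictly decreasing on $[b_+,1/|a|]$.
\item If $|a|<g^2$, it is non-increasing on $[g^2,g]$ and strictly decreasing on $[g,1/|a|]$, but it is not monotone on any interval of the form $(0,\varepsilon)$ or $(g^2-\varepsilon,g^2)$.
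\end{enumerate}
\end{theorem}

The dependence on $a$ follows from \eqref{eq:sym}. Thus oscillations are confined to the square $|a|,b<g^2$, and they occur on every horizontal and vertical line through it. The region $\PP$ misses this square, so $h$ is unimodal on all horizontal and vertical sections of $\PP\cap\DD$, whereas Nakada's line enters it. The theorem of \cite{CIT} is recovered in section \ref{S:entropy}.

The monotonicity does not come from averaging. For $y\in\QQ$, let $\ell_{a,b}(y)$ be the number of digits of the (finite) $(a,b)$-expansion of $y$.

\begin{theorem}\label{T:length}
Fix $y\in\QQ$ and $a<0$. The function $b\mapsto\ell_{a,b}(y)$ is non-decreasing on $[b_-,1/|a|]$. If $|a|\ge g^2$, it is moreover non-increasing on $(0,b_-]$ and constant on $[b_-,b_+]$.

Along the critical line, $\alpha\mapsto\ell_{\alpha-1,\alpha}(y)$ is non-increasing on $(0,g^2]$, constant on $[g^2,g]$ and non-decreasing on $[g,1)$.
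\end{theorem}

Next we determine the maximum of the entropy and its exact regularity.

\begin{theorem}\label{T:reg}
\begin{enumerate}
\item One has $h(a,b)\le\frac{\pi^2}{6\log G}$ on $\DD$, with equality if and only if $|a|$ and $b$ both belong to $[g^2,g]$.
\item On each compact subset of $\DD$ there is a constant $C$ such that
$$|h(p)-h(p')|\le C\,|p-p'|\log\Big(2+\frac1{|p-p'|}\Big).$$
\item Let $\alpha_*:=\frac{\sqrt3-1}{2}$, and let $H(\alpha)$ be the entropy of either $K_\alpha$ or $T_\alpha$. There is $C$ such that $H(\alpha_*+\varepsilon)-H(\alpha_*)\ge C^{-1}\varepsilon\log(1/\varepsilon)$ for all small $\varepsilon>0$.
\end{enumerate}
\end{theorem}

On Nakada's line, part (1) is known: the plateau is due to Kraaikamp, Schmidt and Steiner \cite{KSS}, and the strict inequality for $\alpha<g^2$ to Nakada \cite{N2}, who used the geodesic continued fractions of \cite{BHS}. Parts (2) and (3) replace the H\"older exponent $1/2$, obtained in \cite{T} for $T_\alpha$ and in \cite{CIT} for $K_\alpha$, by the optimal modulus.

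\subsection{Topological entropy of the slow maps}
For $(a,b)\in\PP$, the map $K_{a,b}$ is a first return map of the \emph{slow map} $f_{a,b}$, which acts as ${\bf T}$ on $(-\infty,a)$, as ${\bf S}$ on $[a,b)$ and as ${\bf T}^{-1}$ on $[b,\infty)$. Abrams, Katok and Ugarcovici \cite[Theorem 1]{AKU} proved that
\begin{equation}\label{eq:AKU}
\htop(f_{a,b})=\log G\qquad\text{if } |a|,b\in[1/2,1].
\end{equation}
For the rest of $\PP$ they gave numerical evidence that the topological entropy fills an interval, and left its range, continuity and monotonicity as conjectures. Let $\kappa$ be the real root of $\kappa^3=\kappa^2+1$.

\begin{theorem}\label{T:top}
The function $(a,b)\mapsto\htop(f_{a,b})$ is continuous on $\PP$ and its image is $[\log\kappa,\log G]$. For fixed $a$, and as long as $(a,b)\in\PP$, it is non-decreasing in $b$ for $b\le1/2$, non-increasing for $b\ge1/2$, and constant for $\frac1{1+|a|}\le b\le1$.
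\end{theorem}

\subsection{Relation with earlier methods}
The proof in \cite{CIT} classifies the matching intervals by Farey words, and then excludes a singular part of the entropy by a dimension estimate. We shall instead read all the algorithms off one fixed system, the Farey map, equipped with a sign which remembers on which side the orbit last left an interval.

Inducing on the natural extension of the Farey map \cite{It} is an established idea; in particular, Dajani, Kraaikamp and Sanderson \cite{DKS} realize Nakada's maps in this way. The formula expressing the entropy as the inverse of an area is in \cite{KU2} for $\PP$ and in \cite{KSS} for Nakada's line. Our integer $d$ plays the role of the matching index of \cite{NN,KSS,CIT}, and Proposition \ref{P:variation} is a global form of the formulas which those papers prove on matching intervals. The sign of $d$ is found by subtracting a coboundary, a standard device in ergodic optimization.

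\subsection*{Structure of the paper}
Section \ref{S:signs} describes the algorithms in terms of signs. In section \ref{S:index} we determine the sign of $d$ and deduce Theorem \ref{T:length}. Theorems \ref{T:main}, \ref{T:reg} and \ref{T:top} are proved in sections \ref{S:entropy}, \ref{S:reg} and \ref{S:top} respectively. Two technical lemmas are proved in the appendix.

\section{The Farey map and the dynamics of signs}\label{S:signs}

Throughout the paper we write $c:=1/|a|$, so that $\DD$ becomes $\{0<b\le c<\infty\}$.

\subsection{Switches and mismatches}
For $x\ge0$ define
$$F(x):=\begin{cases}x/(1-x)&\text{if }x<1\\ x-1&\text{if }x\ge1,\end{cases}\qquad
\sigma(x):=\begin{cases}-1&\text{if }x<1\\ +1&\text{if }x\ge1.\end{cases}$$
The preimages of $x$ are $x/(1+x)$ and $x+1$. The orbit of a positive rational reaches $1$, and then the fixed point $0$. Given an orbit $x_n=F^n(x_0)$ and an initial sign $s_{-1}=\pm1$, put
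\begin{equation}\label{eq:rule}
s_n:=\begin{cases}-1&\text{if }x_n<b\\ s_{n-1}&\text{if }b\le x_n<c\\ +1&\text{if }x_n\ge c.\end{cases}
\end{equation}
We record the \emph{switches} and the \emph{mismatches} by
$$u_n:=\one[s_n\ne s_{n-1}],\qquad v_n:=\one[s_n\ne\sigma(x_n)].$$
Every non-zero real number can be written uniquely as $\langle x,s\rangle$ with $x>0$, where $\langle x,+1\rangle:=x$ and $\langle x,-1\rangle:=-1/x$.

The \emph{remainders} of a real number $y$ are $r_0:=y-\lfloor y\rceil$ and $r_j:=K_{a,b}^j(r_0)$, listed up to and including the first zero, if there is one. Each digit of the expansion of $y$ corresponds to one remainder.

\begin{lemma}\label{L:code}
Let $x_0>0$, $x_0\neq1$. The list of remainders of $\langle x_0,s_{-1}\rangle$ consists, in this order, of
\begin{enumerate}
\item the number $\langle x_0,s_{-1}\rangle$, if $u_0=1$;
\item the number $\langle x_0,s_0\rangle-s_0$, if $v_0=1$;
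\item the remainders of $\langle x_1,s_0\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=\langle x_0,s_{-1}\rangle$. By \eqref{eq:rule}, $u_0=1$ if and only if $y\in[a,b)$. In that case $y$ is its own first remainder, and the following ones are the remainders of ${\bf S}y=\langle x_0,s_0\rangle$. So it remains to treat $y':=\langle x_0,s_0\rangle$, which satisfies $y'\ge b$ if $s_0=+1$ and $y'<a$ if $s_0=-1$.

By the definition of $\lfloor\cdot\rceil$, the numbers $w$ and $w-1$ have the same remainders if $w\ge b$ and $w>1$. Likewise, $w$ and $w+1$ have the same remainders if $w<a$ and $w<-1$. This settles the case $v_0=0$, in which $|y'|>1$ and $y'-s_0=\langle x_1,s_0\rangle$.

Let $v_0=1$. If $s_0=+1$, then $b\le x_0<1$, the first remainder of $y'$ is $y'-1$, and ${\bf S}(y'-1)=x_1+1$. If $s_0=-1$, then $-1<y'<a$, the first remainder is $y'+1$, and ${\bf S}(y'+1)=-1/x_1-1$. In both cases the previous observation applies to the last number.
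\end{proof}

\begin{corollary}\label{C:count}
\begin{enumerate}
\item If $x_0>0$ is rational, then $\ell_{a,b}(\langle x_0,s_{-1}\rangle)=\sum_{n\ge0}(u_n+v_n)$.
\item If $(a,b)\in\PP$ and $x_0$ is irrational, then $f_{a,b}^{\,1+u_0+2v_0}\langle x_0,s_{-1}\rangle=\langle x_1,s_0\rangle$. Here $b=0$ and $c=\infty$ are allowed.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply the lemma until $x_N=1$. The number $\langle 1,s_{N-1}\rangle$ has $u_N$ non-zero remainders, followed by the remainder $0$. Since $s_{N+1}=-1$, we have $v_N+u_{N+1}=1$, and all later terms of the sum vanish.

(2) Follow the proof of the lemma. The slow map performs one inversion if $u_0=1$, and then one translation. If $v_0=1$, the condition $b-a\ge1$ gives $y'-s_0\in[a,b)$, so one more inversion and one more translation follow.
\end{proof}

\subsection{Moving a threshold}
Let $0<t<c$ and $t_k:=F^k(t)$. Let $\tau=\tau(t,c)$ be the least $k\ge1$ such that $t_k\notin[t,c)$. If $\tau$ is finite, put $e:=+1$ if $t_\tau\ge c$ and $e:=-1$ if $t_\tau<t$, and define the \emph{indices}
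\begin{equation}\label{eq:d}
d(t,c):=1+e+\sum_{k=0}^{\tau-1}\sigma(t_k),\qquad d^*(t,c):=1+e+2\sum_{k=0}^{\tau-1}\sigma(t_k).
\end{equation}
A superscript $t$ will mean that the threshold $b$ in \eqref{eq:rule} is replaced by $t$.

\begin{lemma}\label{L:block}
Let $0<b<b'\le c$. Let $x_0,\dots,x_L$, with $L\ge0$, be an orbit segment such that $x_n\in[b,c)$ for $n<L$ and $x_L\notin[b,c)$, and fix $s_{-1}$. Then $s_L^t$ does not depend on $t\in[b,b']$, and
$$\sum_{n=0}^L(u_n^{b'}+v_n^{b'})-\sum_{n=0}^L(u_n^{b}+v_n^{b})=\sum_{n=0}^{L}\one\big[b\le x_n<b',\ s_{n-1}^{x_n}=+1\big]\,d(x_n,c).$$
The same holds with $u+2v$ and $d^*$ in place of $u+v$ and $d$.
\end{lemma}

\begin{proof}
The first claim holds because $x_L<b$ or $x_L\ge c$. The points $x_n$ are distinct, since otherwise the orbit would never leave $[b,c)$. As $t$ increases from $b$ to $b'$, the signs can change only when $t$ passes from a value $x_n\in[b,b')$ to a slightly larger one. The signs before time $n$ are not affected, and if $s^{x_n}_{n-1}=-1$ nothing changes at all.

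If $s^{x_n}_{n-1}=+1$, then exactly the signs $s_n,\dots,s_{n+\tau-1}$ change, from $+1$ to $-1$, where $\tau=\tau(x_n,c)\le L-n$. Hence $u_n$ increases by $1$, $u_{n+\tau}$ changes by $e$, and $v_k$ changes by $\sigma(x_k)$ for $n\le k<n+\tau$. Adding these changes gives \eqref{eq:d}.
\end{proof}

\section{The sign of the index}\label{S:index}

Define two step functions by
$$\psi(x):=\begin{cases}-1&x<g\\ 0&g\le x<G\\ 1&x\ge G,\end{cases}\qquad
\chi(x):=\begin{cases}-1&x<g^2\\ 0&g^2\le x<G^2\\ 1&x\ge G^2.\end{cases}$$
The points $g^2,g,1,G,G^2$ cut $[0,\infty)$ into six intervals. The map $F$ sends the first three, and also the last three, onto $[0,g)$, $[g,G)$, $[G,\infty)$ respectively. Checking each interval gives the identity
\begin{equation}\label{eq:cob}
\sigma=\psi-\psi\circ F+\chi .
\end{equation}
Consequently
\begin{equation}\label{eq:dX}
d(t,c)=1+e+\psi(t)-\psi(t_\tau)+X,\qquad\text{where } X:=\sum_{k=0}^{\tau-1}\chi(t_k).
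\end{equation}
Put $\gamma:=\min(c,G)$. Then $F(b_-)=b_+$ and $F(b_+)=\gamma$. Moreover $b_-\le g^2$ and $b_+\le g$, with equality when $c\ge G$. Since $F^2(x)=\frac{2x-1}{1-x}$ on $[1/2,1)$, we also have
\begin{equation}\label{eq:F2}
F^2(x)<x\ \text{ on }[1/2,g),\qquad F^2(x)\ge x\ \text{ on }[g,1).
\end{equation}

\begin{proposition}\label{P:sign}
Let $0<t<c$ with $\tau(t,c)<\infty$, and let $d=d(t,c)$.
\begin{enumerate}
\item If $t\ge b_+$, then $d\ge1$.
\item If $b_-\le t<b_+$, then $d\ge0$, with equality if $c\le G^2$.
\item If $t<b_-$ and $c\le G^2$, then $d\le-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $t\ge1$, or if $t<1$ and $t_1\ge c$, then $\tau=1$ and $d=1$. Otherwise $t<1$ and $\gamma\le t_1<c$, so that $\gamma=G$, $g\le t<1$ and $\tau\ge2$. Then $\psi(t)=0$ and all terms of $X$ are non-negative. If $e=1$, equation \eqref{eq:dX} gives $d\ge1$.

If $e=-1$, then $d=X-\psi(t_\tau)$, which is at least $1$ unless $X=0$ and $g\le t_\tau<t$. Suppose that this happens. As $t_\tau<t_{\tau-1}$, we have $t_{\tau-1}=t_\tau+1\ge G$. The point $t_{\tau-2}$ cannot be $t_{\tau-1}+1\ge G^2$, because $X=0$. Hence it lies in $[g,1)$, and \eqref{eq:F2} gives $t_\tau\ge t_{\tau-2}\ge t$, a contradiction.

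(2) Suppose first that $c\le G$. Then $t<b_+\le t_1<c$. If $t_1<1$, then $t_2\ge F(b_+)=c$. If $t_1\ge1$, then $t\in[1/2,g)$, and $t_2<t$ by \eqref{eq:F2}. In both cases $\tau=2$ and \eqref{eq:d} gives $d=0$.

If $c>G$, then $g^2\le t<g$, so $\psi(t)=-1$ and $\psi(t_\tau)=e$. Thus $d=X$. This is non-negative, and it vanishes if $c\le G^2$.

(3) Here $\psi(t)=\chi(t)=-1$ and all terms of $X$ are non-positive, so
$$d=X+e-\psi(t_\tau),\qquad X\le-1.$$
We are done if $e=-1$ or $t_\tau\ge G$. In the remaining case $c\le t_\tau<G$, so $\gamma=c$. From $t<b_-$ we get $t<t_1<t_2<c$, hence $\tau\ge3$.

Write $w:=t_\tau$. As $t_{\tau-1}<w$, we have $t_{\tau-1}=w/(1+w)$. The inequality $w<G$ implies $t_{\tau-1}+1>w\ge c$, so $t_{\tau-2}$ is the other preimage of $t_{\tau-1}$, namely $w/(1+2w)<g^2$. Therefore $X\le-2$, and if $w\ge g$ we get $d=X+1\le-1$. If $w<g$, then also $t_{\tau-1}<g^2$, so $X\le-3$ and $d=X+2\le-1$.
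\end{proof}

The hypothesis $c\le G^2$ cannot be weakened.

\begin{proposition}\label{P:osc}
Let $c>G^2$ and $0<\varepsilon<g^2$. Each of $(0,\varepsilon)$ and $(g^2-\varepsilon,g^2)$ contains an interval on which $d(\cdot,c)$ is positive and an interval on which it is negative.
\end{proposition}

\begin{proof}
Code the orbits of $F$ by writing $0$ for $x<1$ and $1$ for $x\ge1$. This is the Stern--Brocot coding: it preserves the order, and the positive rationals correspond to the sequences ending in $10^\infty$. The codes of $g^2$ and $G^2$ are $0(01)^\infty$ and $1(10)^\infty$. Choose $j\ge1$ so large that all numbers whose code begins with $w:=1(10)^j$ are smaller than $c$.

Let $t$ be the rational with code $p\,w^N0^\infty$, where $N\ge1$, $k\ge3$, and
$$p=0^k\qquad\text{or}\qquad p=0(01)^k00.$$
All iterates of $t$ are smaller than $c$: either their code begins with $w$, or it does not begin with $11$ and they are smaller than $2$. All non-zero iterates $t_i$, $i\ge1$, are larger than $t$. Indeed, in the first case they begin with fewer zeros. In the second case $t$ begins with $0010$, and the only other non-zero iterate beginning with $00$ begins with $0011$.

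So $t_\tau=0$ and $e=-1$, and $d$ is the number of ones minus the number of zeros in the word $pw^N$ deprived of its last letter. That is, $d=N+1-k$ in the first case and $d=N-2$ in the second. This is negative for $N=1$ and positive for large $N$. Since $t_1,\dots,t_{\tau-1}$ lie in the open interval $(t,c)$, the index is constant on a right neighbourhood of $t$. Finally, as $k\to\infty$ the point $t$ tends to $0$, respectively to $g^2$ from below, uniformly in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:length}]
We may assume $y=\langle x_0,s_{-1}\rangle\ne0$. Given $b<b'$, cut the orbit of $x_0$ after each visit to the complement of $[b,c)$. By Corollary \ref{C:count} and Lemma \ref{L:block}, the difference $\ell_{a,b'}(y)-\ell_{a,b}(y)$ is a finite sum of terms $d(t,c)$ with $t\in[b,b')$. Since $|a|\ge g^2$ means $c\le G^2$, the first part of the theorem follows from Proposition \ref{P:sign}.

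On the critical line, decreasing $\alpha$ slightly decreases both $b$ and $c$ slightly, and this does not change the signs \eqref{eq:rule} along the orbit of a rational. So it is enough to compare irrational values $\alpha<\alpha'$. For irrational $a,b$ we have $\ell_{a,b}(y)=\ell_{-b,-a}(-y)$, so we may apply the first part in either variable along the path
\begin{equation}\label{eq:path}
(\alpha-1,\alpha)\ \longrightarrow\ (\alpha'-1,\alpha)\ \longrightarrow\ (\alpha'-1,\alpha').
\end{equation}
Let $\alpha'\le g^2$. On the first segment $|a|$ decreases and stays at least $g\ge b_+(-\alpha)$. On the second, $b$ increases and $b\le\alpha'\le 1/(3-\alpha')=b_-(\alpha'-1)$. Thus the length does not increase. If $\alpha,\alpha'\in[g^2,g]$, the path stays in the square $|a|,b\in[g^2,g]$, and the length is constant along it. The interval $[g,1)$ follows by symmetry.
\end{proof}

\section{Natural extension and entropy}\label{S:entropy}

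Let $\Omega$ be the set of pairs $z=(x,\xi)$ of positive irrationals, and define
$$\hat F(x,\xi):=\begin{cases}\big(\frac{x}{1-x},\frac{\xi}{1+\xi}\big)&\text{if }x<1\\ (x-1,\xi+1)&\text{if }x>1,\end{cases}\qquad d\nu:=\frac{dx\,d\xi}{(x+\xi)^2}.$$
The map $\hat F$ is a bijection which preserves $\nu$, and the first marginal of $\nu$ is $dx/x$. We write $x_n$, $n\in\ZZ$, for the first coordinate of $\hat F^nz$. The sequence $(x_n)$ determines $z$. Note that
\begin{equation}\label{eq:past}
\xi>k\quad\Longrightarrow\quad x_{-j}=x_0+j\ \text{ for }0\le j\le k.
\end{equation}

Every orbit visits the set $W:=\{x<1<\xi\}\cup\{\xi<1<x\}$ infinitely often in both directions of time, and $\nu(W)=2\log2$. Use the coordinates $(x,1/\xi)$ on the first piece of $W$ and $(1/x,\xi)$ on the second. Then the first return map to $W$ is the product of the natural extension of the Gauss map \cite{N1} with the exchange of the two pieces. Since the Gauss map is mixing and has entropy $\pi^2/(6\log2)$, this return map is ergodic and has the same entropy. In particular $\hat F$ is conservative and ergodic.

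For almost every $z$ the past orbit leaves $[b,c)$ infinitely often. So \eqref{eq:rule} defines $s_n,u_n,v_n$ for all $n\in\ZZ$, with no initial sign to be chosen. Put
$$A(b,c):=\int_\Omega(u_0+v_0)\,d\nu .$$
This number is finite. Indeed, $v_0=1$ forces $x_0\in[b,1)\cup[1,c)$, and $u_0=1$ forces $x_{-1}\in[b,b+1)\cup[\frac{c}{1+c},c)$. It is positive, because almost every orbit switches.

\begin{proposition}\label{P:natext}
For $(a,b)\in\DD$ the map $K_{a,b}$ has a unique absolutely continuous invariant probability measure. Lebesgue almost every orbit is equidistributed with respect to it, and its entropy is
\begin{equation}\label{eq:hA}
h(a,b)=\frac{\pi^2}{3A(b,c)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the tower $\Omega\times\{0,1\}$, with the measure $\nu$ on each floor and the map $(z,0)\mapsto(z,1)\mapsto(\hat Fz,0)$. The set
$$\Delta:=\{(z,0):u_0=1\}\cup\{(z,1):v_0=1\}$$
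has mass $A=A(b,c)$, and its first return map $\hat K$ is ergodic. By Abramov's formula \cite{Ab}, applied inside $\Delta\cup(W\times\{0\})$, the product of mass and entropy is the same for $\Delta$ as for $W$. Hence $\hat K$ has entropy $\pi^2/(3A)$.

Define $\pi:\Delta\to\mathbb R$ by $\pi(z,0):=\langle x_0,s_{-1}\rangle$ and $\pi(z,1):=\langle x_0,s_0\rangle-s_0$. By Lemma \ref{L:code}, $\pi\circ\hat K=K_{a,b}\circ\pi$. So the normalized measure on $\Delta$ projects to an ergodic invariant measure $\mu$. This measure is absolutely continuous, because $\pi$ is always one of four M\"obius functions of $x_0$.

We claim that the sequence $r_j:=\pi(\hat K^jq)$, $j\in\ZZ$, determines $q\in\Delta$ almost surely. Right after the $j$-th event (switch or mismatch) the current sign is $-\operatorname{sgn}r_j$. The next event is a switch if $r_{j+1}$ has the current sign, and a mismatch otherwise. Thus the sequence determines the type of each event and the point $x_n$ at which it occurs. We therefore know $x_0$, and points $x_{-n}$ arbitrarily far in the past. Almost surely all $x_n$ are distinct, so the index $n$ of such a point is the time it takes to reach $x_0$. This proves the claim. Hence $\hat K$ is the natural extension of $(K_{a,b},\mu)$, and \eqref{eq:hA} follows.

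Finally, for almost every $x$ the forward orbit of $x$ leaves $[b,c)$, after which the signs no longer depend on $s_{-1}$. So the remainders of $\langle x,\pm1\rangle$ eventually coincide with those read along the orbit of $(x,\xi)$, for almost every $\xi$. By the theorems of Birkhoff and Fubini, they are equidistributed with respect to $\mu$ for almost every $x$. This also implies uniqueness.
\end{proof}

\begin{corollary}\label{C:nakada}
For $0<\alpha\le1$, the entropy of $T_\alpha(y):=|1/y|-\lfloor|1/y|+1-\alpha\rfloor$ with respect to its absolutely continuous invariant probability measure is $h(-\alpha,\alpha)$.
\end{corollary}

\begin{proof}
Off a countable set we have $|K_{-\alpha,\alpha}(y)|=|T_\alpha(y)|$, and this depends only on $|y|$. So both maps are at most two-to-one extensions of the same folded map. By equidistribution, the folded map has only one absolutely continuous invariant probability measure. Boundedly finite-to-one extensions preserve entropy.
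\end{proof}

For $0<\delta<1$, let $\tau_\delta(x)$ be the least $k\ge0$ such that $F^k(x)\notin[\delta,1/\delta]$. The following estimate is proved in the appendix; $|E|$ denotes Lebesgue measure.

\begin{lemma}\label{L:tail}
There is a constant $C_\delta$ such that $\int_E\tau_\delta\,dx\le C_\delta|E|\log(2+1/|E|)$ for every measurable $E\subset[\delta,1/\delta]$ of positive measure.
\end{lemma}

If $\delta\le t<c\le1/\delta$, then $\tau(t,c)\le\tau_\delta(t)$. Hence $d(t,c)$ is defined for almost every $t$, and
\begin{equation}\label{eq:dbound}
|d(t,c)|\le2+\tau_\delta(t).
\end{equation}

\begin{proposition}\label{P:variation}
There is a measurable function $\rho$, with $\frac1{2c+1}\le\rho(t,c)\le\frac1t$, such that for all $0<b<b'\le c$
\begin{equation}\label{eq:var}
A(b',c)-A(b,c)=\int_b^{b'}d(t,c)\,\rho(t,c)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Define
$$\rho(t,c):=\int_0^\infty\one\big[s^t_{-1}(t,\xi)=+1\big]\frac{d\xi}{(t+\xi)^2}.$$
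The upper bound is clear. By \eqref{eq:past} the indicator equals $1$ for $\xi>\lceil c\rceil$, which gives the lower bound. The two sides of \eqref{eq:var} are the $\nu$-integrals of
$$\phi_1:=u_0^{b'}+v_0^{b'}-u_0^b-v_0^b,\qquad \phi_2:=\one\big[b\le x_0<b',\ s^{x_0}_{-1}=+1\big]\,d(x_0,c).$$
Both functions are integrable, the second by \eqref{eq:dbound} and Lemma \ref{L:tail}. Let $Z:=\{x_0\notin[b,c)\}$, with first return time $r$. Kac's formula states that
\begin{equation}\label{eq:kac}
\int_\Omega\phi\,d\nu=\int_Z\sum_{n=1}^{r}\phi\circ\hat F^n\,d\nu\qquad\text{for }\phi\in L^1(\nu).
\end{equation}
On $Z$ the sign $s_0^t$ does not depend on $t\in[b,b']$. So, by Lemma \ref{L:block}, the inner sums for $\phi_1$ and $\phi_2$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{eq:hA} and \eqref{eq:var}, the function $b\mapsto h(a,b)$ is locally absolutely continuous, and almost everywhere its derivative has the sign of $-d(b,c)$. The monotonicity statements follow from Proposition \ref{P:sign}; recall that $b_-=g^2$ and $b_+=g$ when $|a|<g^2$. The failure of monotonicity follows from Proposition \ref{P:osc}.
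\end{proof}

Applying Theorem \ref{T:main} and \eqref{eq:sym} along the path \eqref{eq:path} gives back the main theorem of \cite{CIT}.

\section{Maximum and regularity of the entropy}\label{S:reg}

\begin{proof}[Proof of Theorem \ref{T:reg} (1)]
Write $\psi_n:=\psi(x_n)$, $\chi_n:=\chi(x_n)$ and $V_n:=\frac12s_{n-1}\psi_n$. We have $v_0=\frac12(1-s_0\sigma(x_0))$ and $\frac12(s_0-s_{-1})=u_0s_0$. So \eqref{eq:cob} gives
$$u_0+v_0=\tfrac12\one[\chi_0=0]+\one[s_0\chi_0=-1]+u_0(1-s_0\psi_0)+V_1-V_0.$$
The equality $s_0\chi_0=-1$ forces $x_0\in[b,g^2)\cup[G^2,c)$. Hence all terms other than $V_1-V_0$ are integrable, and so is $V_1-V_0$. Its Birkhoff sums are bounded, so its integral vanishes by Hopf's ratio ergodic theorem. Since $\nu(\chi_0=0)=4\log G$, we obtain
\begin{equation}\label{eq:excess}
A(b,c)=2\log G+\nu(s_0\chi_0=-1)+\int u_0(1-s_0\psi_0)\,d\nu\ \ge\ 2\log G.
\end{equation}

Suppose $g^2\le b\le g$ and $G\le c\le G^2$. Then the set $\{s_0\chi_0=-1\}$ is empty, and $s_0=\psi_0$ at every switch. So equality holds in \eqref{eq:excess}.

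For the converse we use \eqref{eq:past}. If $b<g^2$, then $s_0\chi_0=-1$ on the set $\{b<x<g^2,\ \xi>\lceil c\rceil\}$. If $b>g$, then on the set $\{\max(g,b-1)<x<b,\ \xi>\lceil c\rceil\}$ we have $s_{-1}=+1$, $s_0=-1$ and $\psi_0\ge0$. In both cases the inequality \eqref{eq:excess} is strict. The condition on $a$ follows from \eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reg} (2)]
Work in the triangle $\delta\le b\le c\le1/\delta$. By \eqref{eq:dbound}, \eqref{eq:var} and Lemma \ref{L:tail}, the function $A$ has the required modulus of continuity in $b$, uniformly in $c$. The same is true in $c$, because $A(b,c)=A(1/c,1/b)$. Any two points $(b,c)$ and $(b',c')$ of the triangle are joined inside it by horizontal and vertical segments through $(\min(b,b'),\max(c,c'))$. The claim for $h$ follows from \eqref{eq:hA} and \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reg} (3)]
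We first prove that, for small $\varepsilon$ and uniformly in $c\in[3/2,3]$,
\begin{equation}\label{eq:sharp}
A(\alpha_*+\varepsilon,c)-A(\alpha_*,c)\le-C^{-1}\varepsilon\log(1/\varepsilon).
\end{equation}
The point $\alpha_*$ has period three: $\alpha_*\mapsto1/\sqrt3\mapsto\alpha_*+1\mapsto\alpha_*$. Choose $\eta>0$ so small that
$$\alpha_*+\eta<F(x)<1<F^2(x)<3/2\qquad\text{for }x\in J:=[\alpha_*,\alpha_*+\eta].$$
On $J$ the third iterate is the expanding map $M(x)=\frac{3x-1}{1-2x}$, which fixes $\alpha_*$. Let $N$ be the largest integer such that $M^j(\alpha_*+\varepsilon)\in J$ for all $j\le N$. Then $N\asymp\log(1/\varepsilon)$ and, by bounded distortion, $(M^N)'\asymp1/\varepsilon$ on $J_\varepsilon:=[\alpha_*,\alpha_*+\varepsilon]$.

For $t\in J_\varepsilon$ the points $t_0,\dots,t_{3N}$ lie in $[t,c)$, and $\sum_{k<3N}\sigma(t_k)=-N$. Hence
$$d(t,c)\le-N+2+\tau_{1/3}(M^Nt).$$
By a change of variables and Lemma \ref{L:tail}, the integral of $\tau_{1/3}\circ M^N$ over $J_\varepsilon$ is $O(\varepsilon)$. Since $1/7\le\rho\le3$, equation \eqref{eq:var} gives \eqref{eq:sharp}.

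Let $\alpha=\alpha_*+\varepsilon$, and use \eqref{eq:hA} to pass from $A$ to $h$. For the family $K_\alpha$, the increment is
$$[h(\alpha-1,\alpha)-h(\alpha-1,\alpha_*)]+[h(\alpha-1,\alpha_*)-h(\alpha_*-1,\alpha_*)].$$
The first bracket is bounded below by means of \eqref{eq:sharp}, and the second is positive by Theorem \ref{T:main} and \eqref{eq:sym}. For the family $T_\alpha$, by \eqref{eq:sym} the increment is
$$[h(-\alpha,\alpha)-h(-\alpha,\alpha_*)]+[h(-\alpha_*,\alpha)-h(-\alpha_*,\alpha_*)],$$
and \eqref{eq:sharp} applies to both brackets.
\end{proof}

\section{Topological entropy}\label{S:top}

In this section $p=(a,b)\in\PP$, so $0\le b\le c\le\infty$. The two-sided code identifies $\hat F$ with the shift on $\{0,1\}^\ZZ$, up to the sequences which are eventually constant in one direction. The $x_n$ extend to continuous functions from the shift space to $[0,\infty]$.

Let $\MM$ be the set of ergodic shift-invariant probability measures $m$ with positive entropy $h(m)$. For $m\in\MM$, the law of $x_0$ has no atoms. The condition $b-a\ge1$ makes $F$ injective on $(b,c)$: if $b<1<c$, it says that $c-1\le b/(1-b)$. An almost everywhere invertible system with a finite one-sided generator has zero entropy, so $m(x_0\in[b,c])<1$. Hence $m$-almost every past orbit leaves $[b,c]$, and the function
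$$R_p:=1+u_0+2v_0\in[1,4]$$
is defined $m$-almost everywhere. Where the signs are undefined we set $R_p:=1$. In the appendix we deduce the following formula from Corollary \ref{C:count} (2).

\begin{lemma}\label{L:varprin}
For each $p\in\PP$ one has $\displaystyle\htop(f_p)=\sup_{m\in\MM}\frac{h(m)}{\int R_p\,dm}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:top}]
{\bf Continuity.} Let $\Omega_p$ be the set of sequences $\omega$ such that no $x_k$ lies in $\{b,c,1\}$, and some $x_k$ with $k<0$ lies outside $[b,c]$. It has full measure for every $m\in\MM$. If $\omega\in\Omega_p$, then $R_{p'}(\omega')=R_p(\omega)$ for all $(p',\omega')$ close to $(p,\omega)$. By dominated convergence, each quotient in Lemma \ref{L:varprin} is continuous in $p$. So $\htop$ is lower semicontinuous.

Now let $p_n\to p$, and choose $m_n\in\MM$ which realize the supremum for $p_n$ up to $1/n$. Passing to a subsequence, we may assume that $m_n$ converges weakly to an invariant measure $m$. Let $\underline R(\omega)\ge1$ be the value at $(p,\omega)$ of the lower semicontinuous envelope of $(p',\omega')\mapsto R_{p'}(\omega')$; it equals $R_p$ on $\Omega_p$. Since the entropy is upper semicontinuous on the shift, we have
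$$\limsup h(m_n)\le h(m),\qquad\liminf\int R_{p_n}\,dm_n\ge\int\underline R\,dm .$$
Each ergodic component $m'$ of $m$ satisfies $h(m')\le\htop(f_p)\int\underline R\,dm'$. This is trivial if $h(m')=0$, and follows from Lemma \ref{L:varprin} otherwise. Integrating over the components gives $\limsup\htop(f_{p_n})\le\htop(f_p)$.

\smallskip
{\bf Monotonicity.} If $b=0$, then $s_n\equiv+1$ almost surely, so $R_p$ equals $1$ or $3$ according to the current symbol. The supremum in Lemma \ref{L:varprin} is then $\log\lambda$, where $\lambda^{-1}+\lambda^{-3}=1$. Thus $\htop=\log\kappa$ on the ray $b=0$ and, by symmetry, on the ray $a=0$. By continuity we may now assume $ab\ne0$.

Kac's formula \eqref{eq:kac} holds for every $m\in\MM$. By Lemma \ref{L:block}, the difference $\int R_{a,b'}\,dm-\int R_{a,b}\,dm$ is therefore an integral of finite sums of terms $d^*(t,c)$ with $t\in[b,b')$. So it suffices to find the sign of $d^*=2d-1-e$ when $(a,t)\in\PP$.
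\begin{itemize}
\item If $\frac1{1+|a|}\le t<1$, then $t_1\ge c$, so $\tau=e=1$ and $d^*=0$.
\item If $t\ge1/2$, then $d^*\ge0$. For $t\ge b_+$ this follows from $d\ge1$. For $t<b_+$ we have $1\le t_1<c$ and $t_2<t$ by \eqref{eq:F2}, so $d^*=0$.
\item If $t<1/2$, then $d^*\le0$. Indeed $|a|>1/2>g^2$, so for $t<b_+$ Proposition \ref{P:sign} gives $d^*\le2d\le0$. If $b_+\le t<1/2$, then $b_+=\frac1{1+|a|}$ and the first case applies.
\end{itemize}
Together with Lemma \ref{L:varprin}, this proves the three claims on the dependence on $b$. By symmetry they also hold with the roles of $|a|$ and $b$ exchanged.

\smallskip
{\bf Range.} By symmetry we may assume $|a|\ge b$, so that $b\le1$ and $|a|\ge1/2$. All the moves below stay inside $\PP$.

Moving $a$ to $\max(a,-1)$, and then $b$ to $1/2$, does not decrease $\htop$. It leads to the square in \eqref{eq:AKU}, so $\htop\le\log G$.

Moving $a$ to $\min(a,-1)$ does not increase $\htop$. After this move $\frac1{1+|a|}\le\frac12$, so $\htop$ is non-decreasing in $b$ on all of $[0,1/|a|]$. It is therefore at least its value $\log\kappa$ at $b=0$. Both bounds are attained and $\PP$ is connected, so the image is the whole interval.
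\end{proof}

\subsection{An open question}
Inside the square $|a|,b<g^2$, equation \eqref{eq:var} shows that $h(a,\cdot)$ is monotone on an interval exactly when $d(\cdot,c)$ does not take both signs there on sets of positive measure. We have not classified these intervals explicitly. On Nakada's line the local monotonicity is described in \cite{CT} by means of tuning operators, and one may ask for a two-parameter version of that description.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{L:tail}]
Let $B:=\lceil1/\delta\rceil$. A run of $r$ ones in the code starts at a point $x\ge r$, and a run of $r$ zeros at a point $x<1/r$. So if $\tau_\delta(x)>n$, the first $n$ symbols of the code of $x$ contain no run longer than $B$. The lengths of the runs are the regular partial quotients of $x$. Hence at least the first $\lfloor n/B\rfloor-1$ partial quotients are at most $B$.

In each continued fraction cylinder, the points whose next partial quotient exceeds $B$ occupy a proportion which is bounded below. Therefore $|\{x\in[\delta,1/\delta]:\tau_\delta(x)>n\}|\le C\theta^n$ for some $C$ and $\theta<1$ depending only on $\delta$. It follows that
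$$\int_E\tau_\delta\,dx\le\sum_{n\ge0}\min(|E|,C\theta^n)\le C_\delta|E|\log(2+1/|E|).\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:varprin}]
We use the variational principle for piecewise continuous, piecewise monotone interval maps with finitely many pieces \cite{Ho,MZ}: the topological entropy, defined as the growth rate of the number of laps, is the supremum of the entropies of the ergodic invariant probability measures. Ergodic measures of positive entropy have no atoms, so we may restrict to irrational points.

Let $\Phi(x_0,s_{-1}):=(x_1,s_0)$, and let $Y$ be the tower over $\Phi$ with height function $1+u_0+2v_0$. By Corollary \ref{C:count} (2), the map
$$\Pi(x,s,j):=f_p^j\langle x,s\rangle$$
semiconjugates the tower map to $f_p$. It is onto, and it is boundedly finite-to-one, because $j\le3$ and $f_p$ is at most three-to-one. The projection $(x,s)\mapsto x$ is two-to-one. Hence both projections preserve entropy.

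Given $m\in\MM$, the law of $(x_0,s_{-1})$ is an ergodic $\Phi$-invariant measure of entropy $h(m)$. By Abramov's formula it induces on $Y$, and hence for $f_p$, an ergodic measure of entropy $h(m)/\int R_p\,dm$.

Conversely, let $\mu$ be an ergodic $f_p$-invariant measure of positive entropy. Place $\mu$ on the ground floor of $Y$, and take the Ces\`aro averages of its images under the tower map. All of them project to $\mu$, so they have density at most $1$ with respect to the finite measure $\hat\mu:=\int\sum_{q\in\Pi^{-1}(y)}\delta_q\,d\mu(y)$. A weak limit of these densities in $L^2(\hat\mu)$ defines an invariant lift of $\mu$. Passing to an ergodic component, we may take the lift to be ergodic.

Its normalized restriction to the ground floor is an ergodic $\Phi$-invariant measure of positive entropy. The natural extension of its $x$-marginal is a measure $m\in\MM$. Since $m$-almost every past orbit leaves $[b,c]$, the sign coordinate is almost surely the one determined by the past through \eqref{eq:rule}. So $\mu$ arises from $m$ by the previous construction.
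\end{proof}

\end{document}
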